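\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\Sym}{\mathrm{Sym}_0(3)}
\newcommand{\PS}{\mathcal{P}(\mathbb{S}^2)}
\newcommand{\mf}{\mathcal{F}}
\DeclareMathOperator{\dom}{dom}

\begin{document}
\title{An elementary derivation of the equilibrium equations\\ for dense nematic liquid crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a mean-field model of dense nematic liquid crystals, an orientation distribution has finite energy only if it vanishes outside a set determined by its own second moment. Linear variations are therefore usually inadmissible. Taylor proved that global and $L^p$-local minimisers nevertheless satisfy an Euler-Lagrange equation, and that global minimisers solve a finite-dimensional saddle-point problem. We give a short, self-contained proof of these results. The main step is an explicit trial distribution, obtained by moving the support with the Lagrange multiplier held fixed and then restoring the second moment by solving a linear system. The correction costs energy only at second order, so nothing needs to be known about how the multiplier depends on the moment.
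\end{abstract}

\section{Introduction}

In the theories of Onsager \cite{onsager} and of Maier and Saupe \cite{maier}, the state of a homogeneous nematic is a probability density $f$ of molecular orientations on the sphere $\Sph$, and its degree of alignment is measured by the Q-tensor
\begin{equation}
Q=\int_{\Sph}f(p)\Big(p\otimes p-\frac13I\Big)\,dp.
\end{equation}
The free energy is the sum of an entropy and a term quadratic in $f$, and it allows every orientation at every concentration. To describe systems near close packing, Nascimento, Palffy-Muhoray, Taylor, Virga and Zheng \cite{nascimento} replaced the quadratic term by the logarithm of a free volume, obtaining
\begin{equation}\label{eqEnergy}
\mf(f)=\int_{\Sph}f(p)\ln f(p)-f(p)\ln(Qp\cdot p-\eta)\,dp.
\end{equation}
The parameter $\eta\in\mathbb{R}$ grows with concentration. Finite energy now forces $f$ to vanish wherever $Qp\cdot p\leq\eta$. This forbidden set moves when $f$ is perturbed, so an arbitrarily small perturbation can make the energy infinite.

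The equilibrium equations were found formally in \cite{nascimento}. They read
\begin{equation}\label{eqEL}
\begin{split}
f(p)&=\frac1Z\exp(\Lambda p\cdot p)\max(Qp\cdot p-\eta,0),\\
Q&=\int_{\Sph}f(p)\Big(p\otimes p-\frac13I\Big)\,dp,\\
\Lambda&=\int_{\Sph}\frac{f(p)}{Qp\cdot p-\eta}\Big(p\otimes p-\frac13I\Big)\,dp,
\end{split}
\end{equation}
where $Z$ normalises $f$. The only rigorous derivation known to us is that of Taylor \cite[Sections 3 and 4]{taylor}, which studies the least energy $J(Q)$ at a given Q-tensor. There, the duality theory of Borwein and Lewis \cite{borwein} produces a multiplier $\Lambda(Q)$, and the description of moment sets in \cite{taylorEntropy} is used to show that the domain of $J$ is open. Integrals over the moving support are shown to be $C^1$ by smoothing, with a uniform estimate on the area near the edge of the support. The implicit function theorem then shows that $\Lambda$ and $J$ are $C^1$. Finally, local minimality is transferred from $\mf$ to $J$, and \eqref{eqEL} follows from $\nabla J=0$.

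We keep the splitting according to the Q-tensor, but replace the regularity theory of $J$ by one comparison. To test minimality it is enough to have a nearly optimal distribution for each nearby tensor $P$, and one can be written down. We replace $Q$ by $P$ in the first line of \eqref{eqEL}, leave $\Lambda$ unchanged, and multiply by a quadratic polynomial close to $1$, chosen so that the Q-tensor is exactly $P$. The inequality $\ln(1+x)\leq x$ shows that this factor costs only $O(|P-Q|^2)$. Linear correction of moments is itself a familiar device. It is the linear calibration of survey sampling \cite{deville}, and an additive form is used in \cite{taylorEntropy} to prove that moment sets are open. The contribution here is to use it to follow the moving support.

The paper is arranged as follows. Section \ref{secAux} solves the problem at fixed Q-tensor by a classical maximum entropy argument. Section \ref{secGlobal} constructs the trial distributions (Lemma \ref{lemTrial}) and deduces that global minimisers satisfy \eqref{eqEL} and solve
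\begin{equation}\label{eqSaddle}
\min_{P}\max_{\lambda}\;P\cdot\lambda-\ln\int_{\Sph}\exp(\lambda p\cdot p)\max(Pp\cdot p-\eta,0)\,dp
\end{equation}
(Theorem \ref{thmGlobal}). Section \ref{secLocal} obtains \eqref{eqEL} for local minimisers in every Lebesgue norm (Theorem \ref{thmLocal}), which completes the proof of the main results of \cite{taylor}. Section \ref{secFurther} is a supplement. It recovers the equivalence of the different notions of local minimiser, the existence of minimisers and the equation for the thermal model. We do not revisit the results of \cite{taylor} on phase behaviour or on critical points that are not minimisers.

\section{The auxiliary problem}\label{secAux}

\begin{definition}[Notation and energy]
Fix $\eta\in\mathbb{R}$. Unmarked integrals are over $\Sph$ with respect to area, and $\PS$ is the set of probability densities. The space $\Sym$ of symmetric traceless $3\times3$ matrices carries the Frobenius product. Put $a(p)=p\otimes p-\frac13I$, so that $|a|\leq1$ and $\lambda\cdot a(p)=\lambda p\cdot p$ for $\lambda\in\Sym$. For $f\in\PS$ and $Q\in\Sym$ let
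\begin{equation}
Q[f]=\int fa,\qquad A(Q)=\{f\in\PS:Q[f]=Q\},\qquad w_Q=\max(Q\cdot a-\eta,0),
\end{equation}
and let $E_Q=\{w_Q>0\}$. For $h\in\PS$ and bounded measurable $w\geq0$, write
\begin{equation}
H(h|w)=\int h\ln\frac hw,
\end{equation}
where the integrand is $0$ if $h=0$, and $+\infty$ if $h>0=w$. The integrand is convex in $h$ and is at least $h-w$, with equality only where $h=w$. The energy \eqref{eqEnergy} is $\mf(f)=H(f|w_{Q[f]})$, so it is convex on each $A(Q)$. Finally, define
\begin{equation}
J(Q)=\inf_{A(Q)}\mf,\qquad Z(Q,\lambda)=\int e^{\lambda\cdot a}w_Q,\qquad F(Q,\lambda)=Q\cdot\lambda-\ln Z(Q,\lambda),
\end{equation}
with $\inf\emptyset=-\ln0=+\infty$, and let $\dom J=\{Q\in\Sym:J(Q)<+\infty\}$.
\end{definition}

\begin{definition}\label{defLocal}
Minimisers are always required to have finite energy. For $1\leq r\leq\infty$, we call $f\in\PS$ an $L^r$-local minimiser if there is $\delta>0$ such that $\mf(h)\geq\mf(f)$ for all $h\in\PS$ with $\|h-f\|_{L^r}<\delta$. We do not assume that $f\in L^r$.
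\end{definition}

Since the sphere has finite area, every global or $L^r$-local minimiser is an $L^\infty$-local minimiser.

\begin{lemma}\label{lemNull}
If $(\lambda,c)\in\Sym\times\mathbb{R}$ is not $(0,0)$, then $\lambda\cdot a\neq c$ almost everywhere.
\end{lemma}
\begin{proof}
As $\lambda$ is traceless, $\lambda-cI\neq0$. The zero set of the non-zero polynomial $(\lambda-cI)x\cdot x$ is a cone of zero volume in $\mathbb{R}^3$, so it meets $\Sph$ in a set of zero area.
\end{proof}

The next lemma is the classical maximum entropy principle (compare \cite{csiszar,mead,borwein}). We include its proof.

\begin{lemma}\label{lemGibbs}
Let $w\geq0$ be bounded and measurable, let $Q\in\Sym$, and set $\Phi(\lambda)=\int we^{\lambda\cdot(a-Q)}$ for $\lambda\in\Sym$.
\begin{enumerate}
\item[(a)] If some $\lambda\neq0$ satisfies $\lambda\cdot(a-Q)\leq0$ a.e.\ on $\{w>0\}$, then $\inf\Phi=0$, and $H(h|w)=+\infty$ for all $h\in A(Q)$.
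\item[(b)] Otherwise $\Phi$ has a unique minimiser $\Lambda$, the function $v=we^{\Lambda\cdot(a-Q)}/\Phi(\Lambda)$ is the unique minimiser of $H(\cdot|w)$ on $A(Q)$, and $H(v|w)=-\ln\Phi(\Lambda)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By Lemma \ref{lemNull}, $\lambda\cdot(a-Q)<0$ a.e.\ on $\{w>0\}$. Hence $\Phi(t\lambda)\to0$ as $t\to+\infty$, by dominated convergence. Any $h\in A(Q)$ has $\int h\,\lambda\cdot(a-Q)=0$, so it gives positive mass to $\{w=0\}$, and $H(h|w)=+\infty$.

(b) The function $N(\lambda)=\int w\max(\lambda\cdot(a-Q),0)$ is continuous, positively homogeneous, and positive for $\lambda\neq0$. Thus $\Phi(\lambda)\geq N(\lambda)\geq c|\lambda|$ for some $c>0$, and the smooth positive function $\Phi$ has a minimiser $\Lambda$. The equation $\nabla\Phi(\Lambda)=0$ says that $v\in A(Q)$. For $h\in A(Q)$ we have $\int h\,\Lambda\cdot(a-Q)=0$, and therefore
\begin{equation}
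H(h|w)+\ln\Phi(\Lambda)=H(h|v)\geq\int(h-v)=0,
\end{equation}
with equality exactly when $h=v$ a.e. So $v$ is the unique minimiser, and it determines $\Lambda$ by Lemma \ref{lemNull}.
\end{proof}

\begin{proposition}\label{propAux}
For every $Q\in\Sym$ we have $J(Q)=\sup_\lambda F(Q,\lambda)$. If $Q\in\dom J$, the supremum is attained at a unique $\Lambda(Q)\in\Sym$, and the unique minimiser of $\mf$ on $A(Q)$ is
\begin{equation}
f_Q=\frac{e^{\Lambda(Q)\cdot a}\,w_Q}{Z(Q,\Lambda(Q))}.
\end{equation}
\end{proposition}
\begin{proof}
Take $w=w_Q$ in Lemma \ref{lemGibbs}, so that $-\ln\Phi=F(Q,\cdot)$.
\end{proof}

\section{Trial distributions and the Euler-Lagrange equation for global minimisers}\label{secGlobal}

The distribution $f_Q$ satisfies the first two equations of \eqref{eqEL}. To obtain the third we must vary the Q-tensor, and the following lemma shows how to do so at finite energy.

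\begin{lemma}[Trial distributions]\label{lemTrial}
Let $Q\in\dom J$ and $\Lambda=\Lambda(Q)$. There is a constant $C$ such that, for every $P\in\Sym$ sufficiently close to $Q$, some $h_P\in A(P)$ satisfies
\begin{equation}
\|h_P-f_Q\|_{L^\infty}\leq C|P-Q|,\qquad \mf(h_P)\leq F(P,\Lambda)+C|P-Q|^2.
\end{equation}
\end{lemma}
\begin{proof}
Write $\epsilon=|P-Q|$. First we move the support, setting
\begin{equation}
g=\frac{e^{\Lambda\cdot a}\,w_P}{Z(P,\Lambda)},\qquad M=\int ga.
\end{equation}
Since $|w_P-w_Q|\leq\epsilon$ and $Z(Q,\Lambda)>0$, for small $\epsilon$ this defines $g\in\PS$, with $\|g-f_Q\|_{L^\infty}=O(\epsilon)$. In particular $M=Q+O(\epsilon)$, so $P-M=O(\epsilon)$.

Next we correct the Q-tensor. Let $\Gamma_P:\Sym\to\Sym$ be the covariance operator
\begin{equation}
\Gamma_P\,\xi=\int g\,\big(\xi\cdot(a-M)\big)(a-M).
\end{equation}
By Lemma \ref{lemNull}, $\xi\cdot\Gamma_Q\xi=\int f_Q\,(\xi\cdot(a-Q))^2>0$ for $\xi\neq0$. As $\Gamma_P=\Gamma_Q+O(\epsilon)$, the inverse $\Gamma_P^{-1}$ exists and stays bounded for small $\epsilon$. Define
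\begin{equation}
\psi=\big(\Gamma_P^{-1}(P-M)\big)\cdot(a-M),\qquad h_P=(1+\psi)\,g.
\end{equation}
Then $\|\psi\|_{L^\infty}=O(\epsilon)$, $\int g\psi=0$, and $\int g\psi a=\int g\psi\,(a-M)=P-M$. Once $\|\psi\|_{L^\infty}<1$, it follows that $h_P\in A(P)$, and the first estimate holds.

Finally, $h_P$ vanishes outside $E_P$, while on $E_P$
\begin{equation}
\ln\frac{h_P}{w_P}=\Lambda\cdot a-\ln Z(P,\Lambda)+\ln(1+\psi).
\end{equation}
Integrating against $h_P$ and using $\ln(1+\psi)\leq\psi$ gives
\[
\mf(h_P)-F(P,\Lambda)\leq\int g\,(1+\psi)\psi=\int g\psi^2=O(\epsilon^2).\qedhere
\]
\end{proof}

\begin{proposition}\label{propEL}
Let $Q\in\dom J$ and $\Lambda=\Lambda(Q)$. If $f_Q$ is an $L^\infty$-local minimiser of $\mf$, then $(Q,\Lambda)$ is a critical point of $F$, and $f=f_Q$ satisfies \eqref{eqEL}.
\end{proposition}
\begin{proof}
The integrand $e^{\lambda\cdot a(p)}\max(P\cdot a(p)-\eta,0)$ of $Z$ is locally Lipschitz in $(P,\lambda)$, uniformly in $p$. It is differentiable at $(Q,\Lambda)$ whenever $Q\cdot a(p)\neq\eta$. This holds for almost every $p$ by Lemma \ref{lemNull}, since $w_Q\not\equiv0$ excludes $(Q,\eta)=(0,0)$. By dominated convergence, $F$ is differentiable at $(Q,\Lambda)$, with
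\begin{equation}\label{eqGradF}
\partial_\lambda F(Q,\Lambda)=Q-\int f_Q\,a=0,\qquad
\partial_PF(Q,\Lambda)=\Lambda-\int_{E_Q}\frac{f_Q}{Q\cdot a-\eta}\,a.
\end{equation}
For $P$ near $Q$, local minimality and Lemma \ref{lemTrial} give
\begin{equation}\label{eqCompare}
F(Q,\Lambda)=\mf(f_Q)\leq\mf(h_P)\leq F(P,\Lambda)+C|P-Q|^2.
\end{equation}
The right-hand side thus has a local minimum at $P=Q$, so $\partial_PF(Q,\Lambda)=0$. As $f_Q$ vanishes outside $E_Q$, this is the third equation of \eqref{eqEL}. The first two hold by Proposition \ref{propAux}.
\end{proof}

\begin{theorem}[Taylor \cite{taylor}]\label{thmGlobal}
Let $f$ be a global minimiser of $\mf$, and let $Q=Q[f]$. Then $f$ satisfies the Euler-Lagrange equation \eqref{eqEL} with $\Lambda=\Lambda(Q)$, the tensor $Q$ is a global minimiser of $J$, and $(Q,\Lambda)$ solves the saddle-point problem \eqref{eqSaddle}:
\begin{equation}\label{eqMinMax}
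\mf(f)=F(Q,\Lambda)=\max_{\lambda\in\Sym}F(Q,\lambda)=\min_{P\in\dom J}\;\max_{\lambda\in\Sym}F(P,\lambda).
\end{equation}
For $P\notin\dom J$ we have $\sup_\lambda F(P,\lambda)=+\infty$, so including these $P$ does not change the minimum.
\end{theorem}
\begin{proof}
We have $J(Q)\leq\mf(f)\leq J(P)$ for every $P$. Hence $Q$ minimises $J$, and $\mf(f)=J(Q)$. Proposition \ref{propAux} gives $f=f_Q$, the identities \eqref{eqMinMax} and the final assertion. Proposition \ref{propEL} gives \eqref{eqEL}.
\end{proof}

\section{Local minimisers of $\mf$}\label{secLocal}

It remains to show that a local minimiser $f\in A(Q)$ equals $f_Q$. If $f$ is bounded, this follows as in \cite{taylor} from convexity along the segment joining $f$ to $f_Q$. To avoid assuming a bound we vary $f$ only on its sublevel sets. Such truncations are standard, and \cite{ball} treats the corresponding issue for the Onsager functional.

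\begin{proposition}\label{propForm}
If $f\in A(Q)$ is an $L^\infty$-local minimiser of $\mf$, then $f=f_Q$.
\end{proposition}
\begin{proof}
Let $S_k=\{f\leq k\}$ for $k\in\mathbb{N}$, and choose $k_0$ with $\int_{S_{k_0}}f>0$. For $k\geq k_0$ put
\begin{equation}
m=\int_{S_k}f,\qquad u=\frac1m\chi_{S_k}f,\qquad w=\frac1m\chi_{S_k}w_Q.
\end{equation}
Then $u\in\PS$, and $H(u|w)$ is finite because $\mf(f)$ is. So case (b) of Lemma \ref{lemGibbs} applies to $w$ and $Q[u]$, and provides the minimiser $v$ of $H(\cdot|w)$ on $A(Q[u])$. The function $\tilde f=f+m(v-u)$ equals $mv$ on $S_k$ and $f$ elsewhere. It lies in $A(Q)$, the difference $\tilde f-f$ is bounded, and
\begin{equation}
\mf(\tilde f)-\mf(f)=m\big(H(v|w)-H(u|w)\big).
\end{equation}
If $u\neq v$ this is negative. Convexity then gives $\mf(f+t(\tilde f-f))<\mf(f)$ for all $t\in(0,1]$, contradicting local minimality. Hence $u=v$.

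This means that $f=e^{\lambda_k\cdot a-c_k}w_Q$ a.e.\ on $S_k$, for some $(\lambda_k,c_k)\in\Sym\times\mathbb{R}$. Comparing these formulae on $S_{k_0}\cap\{f>0\}$, Lemma \ref{lemNull} shows that $(\lambda_k,c_k)$ does not depend on $k$. So $f$ is bounded, and for $k\geq\|f\|_{L^\infty}$ the identity $u=v$ reads $f=f_Q$.
\end{proof}

\begin{theorem}[Taylor \cite{taylor}]\label{thmLocal}
Let $1\leq r\leq\infty$, let $f$ be an $L^r$-local minimiser of $\mf$, and let $Q=Q[f]$. Then $f$ satisfies the Euler-Lagrange equation \eqref{eqEL} with $\Lambda=\Lambda(Q)$, and $(Q,\Lambda)$ is a critical point of $F$.
\end{theorem}
\begin{proof}
Since $f$ is an $L^\infty$-local minimiser, this follows from Propositions \ref{propForm} and \ref{propEL}.
\end{proof}

\section{Further consequences and related models}\label{secFurther}

The proofs above used neither the continuity of $Q\mapsto\Lambda(Q)$ nor a description of $\dom J$. Both are of independent interest, and we now recover them together with their consequences in \cite{taylor}.

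\subsection{Independence of the topology}

Let $X$ be one of the spaces $L^r(\Sph)$ with $1\leq r\leq\infty$, $W^{1,q}(\Sph)$ with $1\leq q<\infty$, or $C^\alpha(\Sph)$ with $0\leq\alpha<1$. Define $X$-local minimisers as in Definition \ref{defLocal}, requiring $f\in X$ in the last two cases.

\begin{proposition}
The set $\dom J$ is open, and $Q\mapsto f_Q$ is continuous from $\dom J$ to $X$. The $X$-local minimisers of $\mf$ are exactly the $f_Q$ for which $Q\in\dom J$ is a local minimiser of $J$. In particular they do not depend on $X$.
\end{proposition}
\begin{proof}
Openness follows from Lemma \ref{lemTrial}. The function $\Phi_P(\lambda)=\int w_Pe^{\lambda\cdot(a-P)}$ is jointly continuous, and convex in $\lambda$. Fix $Q\in\dom J$ and $\delta>0$. The inequality
\begin{equation}
\min_{|\lambda-\Lambda(Q)|=\delta}\Phi_P(\lambda)>\Phi_P(\Lambda(Q))
\end{equation}
holds at $P=Q$ by uniqueness of $\Lambda(Q)$, and so holds for $P$ near $Q$. By convexity it forces $|\Lambda(P)-\Lambda(Q)|<\delta$. Thus $\Lambda$ is continuous. As $P\to Q$, we have $w_P\to w_Q$ uniformly, and the gradients $\nabla w_P=\chi_{E_P}\nabla(P\cdot a)$ converge boundedly and almost everywhere, by Lemma \ref{lemNull}. Hence $f_P\to f_Q$ in $W^{1,q}$ for all $q<\infty$, and so in $X$ by the Sobolev embedding.

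The rest is the argument of \cite[Section 4]{taylor}. An $X$-local minimiser $f\in A(Q)$ equals $f_Q$. For $X=L^r$ this is Proposition \ref{propForm}. In the other cases $f_Q-f\in X$, and if $f\neq f_Q$ then convexity gives $\mf(f+t(f_Q-f))<\mf(f)$ for all $t\in(0,1]$, a contradiction. It follows that $J(P)=\mf(f_P)\geq\mf(f_Q)=J(Q)$ for $P$ near $Q$. Conversely, if $Q$ is a local minimiser of $J$, then $\mf(h)\geq J(Q[h])\geq J(Q)=\mf(f_Q)$ whenever $\|h-f_Q\|_{L^1}$ is small, and hence whenever $\|h-f_Q\|_X$ is small.
\end{proof}

\subsection{Admissible Q-tensors and existence of minimisers}

Let $\mathcal{Q}$ be the bounded set of those $Q\in\Sym$ whose eigenvalues $q_1,q_2,q_3$ all exceed $-\frac13$. The test points in the next proof are taken from \cite{taylor}.

\begin{proposition}
We have $\dom J=\{Q\in\mathcal{Q}:|Q|^2>\eta\}$. The energy $\mf$ has a global minimiser precisely when $\eta<\frac23$.
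\end{proposition}
\begin{proof}
If $h\in A(Q)$ has finite energy, then $Qe\cdot e+\frac13=\int h\,(p\cdot e)^2>0$ for all $e\in\Sph$, and $|Q|^2-\eta=\int h\,(Q\cdot a-\eta)>0$.

Conversely, let $Q\in\mathcal{Q}$ with $|Q|^2>\eta$. In an eigenbasis of $Q$, consider the eight unit vectors with coordinates $\pm(q_i+\frac13)^{1/2}$. They span $\mathbb{R}^3$, they lie in $E_Q$ because each satisfies $Qp\cdot p=|Q|^2$, and the average of $a$ over them is $Q$. Suppose that $\lambda\cdot(a-Q)\leq0$ a.e.\ on the open set $E_Q$, and put $B=\lambda-(\lambda\cdot Q)I$. By continuity, the form $Bx\cdot x$ is non-positive on the open cone over $E_Q$. Its average over the eight vectors is zero, so each of them is a local maximum and lies in the kernel of $B$. Thus $B=0$, and so $\lambda=0$. Case (b) of Lemma \ref{lemGibbs} therefore holds for $w_Q$, and $Q\in\dom J$.

Since $|Q|^2=\sum_i(q_i+\frac13)^2-\frac13$ has supremum $\frac23$ on $\mathcal{Q}$, the set $\dom J$ is non-empty precisely when $\eta<\frac23$. The function $J=\sup_\lambda F(\cdot,\lambda)$ is lower semicontinuous on $\Sym$ and infinite outside a bounded set. For $\eta<\frac23$ it therefore attains a finite minimum at some $Q$, and $f_Q$ minimises $\mf$.
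\end{proof}

\subsection{Attractive interactions}

\begin{remark}
Let $W:\Sym\to\mathbb{R}$ be differentiable, and consider the energy $\mf(f)+W(Q[f])$. The new term is constant on each $A(Q)$, so $f_Q$ and Proposition \ref{propForm} are unaffected. The comparison \eqref{eqCompare} holds with $F(P,\Lambda)+W(P)$ in place of $F(P,\Lambda)$. Theorems \ref{thmGlobal} and \ref{thmLocal} therefore hold with $J+W$ and $F+W$ in place of $J$ and $F$, and with the third equation of \eqref{eqEL} replaced by
\begin{equation}
\Lambda=\int_{E_Q}\frac{f}{Q\cdot a-\eta}\,a-\nabla W(Q).
\end{equation}
The choice $W(Q)=-\frac1{2\tau}|Q|^2$, with $\tau>0$, gives the thermal model of \cite[Section 5]{taylor}.
\end{remark}

\end{document}
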